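\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Asymptotic Regularity of Infinite Resolutions]{Asymptotic Regularity of Infinite Resolutions and a Question of Conca, De Negri and Rossi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, De Negri and Rossi asked whether the regularity of $I^nM$ over a Koszul algebra, read off from its infinite free resolution, is eventually linear in $n$. We show that it is, and that for products of powers of several ideals it is eventually a maximum of finitely many linear functions. Over an arbitrary graded algebra the same formula holds, unless the regularity is infinite for all large exponents.

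We also show that linearity can start arbitrarily late, even when the ring, the ideal, and the Hilbert function and classical regularity of the module are fixed.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded commutative algebra over a field $k$, presented as a quotient of a polynomial ring $P$. For a finitely generated graded $R$-module $M$, let $t^R_i(M)$ be the top degree of $\Tor^R_i(M,k)$ and set
\[
\reg_R M=\sup_i\,\{t^R_i(M)-i\}.
\]
Thus $\reg_PM$ is the classical Castelnuovo--Mumford regularity, whereas $\reg_RM$ usually involves infinitely many syzygy modules. Avramov and Eisenbud \cite{AE} showed that $\reg_RM\leq\reg_PM$ when $R$ is Koszul, and Avramov and Peeva \cite{AP} showed that $\reg_Rk=\infty$ when it is not.

If $I$ is a homogeneous ideal and no $I^nM$ is zero, then $\reg_P(I^nM)$ is a linear function of $n$ for large $n$. This is due to Cutkosky, Herzog and Trung \cite{CHT}, Kodiyalam \cite{Ko} and Trung and Wang \cite{TW}. For several ideals $I_1,\ldots,I_s$ and $n\in\N^s$, write $\mathbf I^n=I_1^{n_1}\cdots I_s^{n_s}$, and let $n\gg0$ mean that every coordinate is large. Bruns and Conca \cite{BC} proved that $\reg_P(\mathbf I^nM)$ is a maximum of finitely many linear functions for $n\gg0$, and that one function is not always enough.

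\begin{question}[Conca, De Negri and Rossi {\cite[Question 5.2]{CDR}}]
\label{q:cdr}
If $R$ is Koszul, is $\reg_R(I^nM)$ a linear function of $n$ for large $n$?
\end{question}

The results just quoted give a linear upper bound. Each function $t^R_i(I^nM)$ can also be treated separately, by the methods of \cite{CHT,BC}. This does not determine the regularity: in Example~\ref{ex:late} the supremum is first attained in homological degree $n+1$.

We show that the answer is yes, and that the theorem of Bruns and Conca extends as well. A maximum over the empty set is understood to be $-\infty$.

\begin{theorem}
\label{t:koszul}
Let $R$ be Koszul. There are a finite set $D\subset\Z^s$ and integers $c_d$ such that
\[
\reg_R(\mathbf I^nM)=\max_{d\in D}\,\{d\cdot n+c_d\}\qquad\text{for }n\gg0.
\]
In particular, if $s=1$ and no $I^nM$ is zero, then $\reg_R(I^nM)$ is eventually linear, with the same slope as $\reg_P(I^nM)$.
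\end{theorem}

The set $D$ is described in Section~\ref{s:prelim}. There is also a version for rings that are not Koszul, or not even standard graded. For these it is natural to allow a rational weight $\xi>0$ and to consider $\reg^\xi_RM=\sup_i\{t^R_i(M)-\xi i\}$, so that $\reg_R=\reg^1_R$.

\begin{theorem}
\label{t:general}
Let $R$ be any graded quotient of a positively graded polynomial ring $P$, and let $\xi>0$ be rational. Either $\reg^\xi_R(\mathbf I^nM)=\infty$ for all $n\gg0$, or
\[
\reg^\xi_R(\mathbf I^nM)=\max_{d\in D}\,\{d\cdot n+c_d\}\qquad\text{for }n\gg0,
\]
where the $c_d$ are rational and the finite set $D\subset \Z^s$ does not depend on $\xi$. The second alternative holds whenever $t^P_j(R)\leq\xi(j+1)$ for all $j\geq1$.
\end{theorem}

For the classical regularity there are explicit bounds, under suitable hypotheses, on the exponent at which linearity starts; see for instance \cite{EU}. Over a Koszul algebra the usual numerical data do not bound this exponent.

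\begin{theorem}
\label{t:late}
Suppose that $k^\times$ has an element of infinite order. There are an algebra $R$ with eight generators and quadratic monomial relations, an ideal $I$ generated by two variables, and $R$-modules $M_\alpha$ for $\alpha\in\N$, all with the same Hilbert function, such that $\reg_P(I^nM_\alpha)=n+2$ for all $n\geq0$, but
\[
\reg_R(I^nM_\alpha)=\begin{cases} n+2&\text{if }n\leq\alpha,\\ n+1&\text{if }n>\alpha.\end{cases}
\]
\end{theorem}

The examples are constructed in Section~\ref{s:ex}. In Sections~\ref{s:bounds} and \ref{s:finite} we prove degree bounds for the homology of a multigraded complex that hold in all homological degrees at once. They apply to any finitely generated multigraded module, and Theorems~\ref{t:koszul} and \ref{t:general} are the case of a Rees module. One ingredient is the Koszul complex recurrence of Kodiyalam \cite{Ko}. Together with \cite{AE} it already suffices for one ideal in a Koszul algebra (Remark~\ref{r:one}), although we have not found this observed in the literature. With several ideals the competing slopes must first be separated, and without the Koszul hypothesis one must show that finiteness passes from a sparse set of exponents to all large ones. Related work, on the classical regularity or on one $\Tor$ module at a time, includes \cite{BCH,Gh,GNP}.

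\section{Preliminaries}
\label{s:prelim}

From now on $R$ is a non-negatively graded commutative noetherian ring with $R_0=k$, $\m$ is its homogeneous maximal ideal, and $\xi$ is a fixed positive rational number. We write $\fin H$ for the supremum of the degrees in which a graded vector space $H$ is non-zero. Complexes are indexed homologically. For a complex $X$ of graded vector spaces, set
\[
\rho(X)=\sup_i\,\{\fin H_i(X)-\xi i\}.
\]
This is $\pm\infty$ or an element of the discrete group $\Z+\xi\Z$. A short exact sequence of complexes, or an exact triangle, $X\to Y\to Z$ gives
\begin{equation}
\label{e:tri}
\rho(Y)\leq\max\{\rho(X),\rho(Z)\},\qquad \rho(X)\leq\max\{\rho(Y),\rho(Z)+\xi\}.
\end{equation}
The value of $\rho$ on a direct limit is at most the supremum of its values on the terms.

Let $V=V_1\sqcup\cdots\sqcup V_s$ be a finite set of variables, with no $V_a$ empty, and let $S=k[V]$. We grade $R[V]=R\otimes_kS$ by $\Z\times\Z^s$, placing $R_j$ in degree $(j,0)$ and $T\in V_a$ in degree $(w(T),e_a)$. Here $e_a$ is the $a$th basis vector and $w(T)$ is an integer, the \emph{weight} of $T$. For $n\in\Z^s$, a subscript $n$ denotes the sum of the components of degrees $(j,n)$, graded by $j$. The order on $\Z^s$ is componentwise.

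Let $\cM$ be a finitely generated graded $R[V]$-module. The main example is $\bigoplus_n\mathbf I^nM$, where $V_a$ corresponds to a set of homogeneous generators of $I_a$ and the weights are their degrees. Let $F$ be the minimal free resolution of $k$ over $R$ and set
\[
L=F\otimes_R\cM .
\]
This is a complex of graded $S$-modules with $H_0(L)=\cM/\m\cM$ and $\rho(L_n)=\reg^\xi_R\cM_n$.

A \emph{transversal} is a monomial $T_1\cdots T_s$ with $T_a\in V_a$, and its \emph{slope} is the vector $(w(T_1),\ldots,w(T_s))$. Let $\Delta$ be the set of slopes of the transversals that do not act nilpotently on $\cM/\m\cM$, and let $D$ be the set of maximal elements of $\Delta$.

For $W\subseteq V$, put $W_a=W\cap V_a$ and regard $k[W]$ as the $S$-module $S/(V\setminus W)$. Let $K(W)$ be the Koszul complex on $W$ over $S$. Let $C_a(W)$ be the \v Cech complex
\[
\bigoplus_{T\in W_a}S_T\longrightarrow\bigoplus_{\{T,T'\}\subseteq W_a}S_{TT'}\longrightarrow\cdots,
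\]
with its first term in homological degree $0$, and let $C(W)=C_1(W)\otimes_S\cdots\otimes_SC_s(W)$. There are natural maps $S\to C_a(W)$ and $S\to C(W)$. Up to a shift, the cone of the first computes local cohomology with support in $(W_a)$.

\begin{lemma}
\label{l:basic}
There is an integer $\nu$ such that
\begin{enumerate}
\item $(K(V_a)\otimes_SL)_n$ is exact if $n_a\geq\nu$, and
\item $L_n\to(C(V)\otimes_SL)_n$ is a quasi-isomorphism if $n_a\geq\nu$ for all $a$.
\end{enumerate}
Moreover, if a transversal $b$ is nilpotent on $\cM/\m\cM$, then multiplication by some power of $b$ is null-homotopic on $L$, by a homogeneous $S$-linear homotopy.
\end{lemma}

\begin{proof}
Since $F\otimes_R-$ preserves quasi-isomorphisms, it is enough to prove (1) and (2) with $\cM$ in place of $L$. When graded by $n_a$ alone, $R[V]$ is a standard graded polynomial ring over the noetherian ring $R[V\setminus V_a]$. Hence the Koszul homology and the local cohomology of $\cM$ with respect to $V_a$ vanish for large $n_a$, whatever the other coordinates are. This gives (1). The vanishing is preserved on inverting variables outside $V_a$, so we obtain (2) by introducing the factors $C_a(V)$ one at a time.

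The support of $\cM/\m\cM$ is defined by $\operatorname{ann}\cM+\m R[V]$. Thus a power of $b$ acts on $\cM$ as $\sum x_jg_j$, with $x_j\in\m$ and $g_j\in R[V]$ homogeneous. Multiplication by $x_j$ on $F$ has a homogeneous null-homotopy $h_j$, and $\sum h_j\otimes g_j$ is the homotopy required.
\end{proof}

The next two lemmas adapt the argument of \cite{Ko} to our setting.

\begin{lemma}
\label{l:rec}
Let $X$ be a complex of graded $S$-modules, let $d\in\Z^s$ and put $g(n)=\rho(X_n)-d\cdot n$. Let $W\subseteq V_a$ be a non-empty set of variables of weight at most $d_a$. If $(K(W)\otimes_SX)_n$ is exact, then
\begin{equation}
\label{e:rec}
g(n)\leq\max_{1\leq p\leq|V|}\{g(n-pe_a)-(p-1)\xi\}.
\end{equation}
\end{lemma}

\begin{proof}
The exact complex contains $X_n$ as a subcomplex. The quotient has a finite filtration by copies of $X_{n-pe_a}$ with $1\leq p\leq|W|$, in which homological degrees are raised by $p$ and internal degrees by at most $pd_a$. Apply \eqref{e:tri}.
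\end{proof}

\begin{lemma}
\label{l:const}
Suppose that, for $n\gg0$, a function $g$ takes its values in a finite set of real numbers and satisfies \eqref{e:rec} for every $a$. Then $g$ is constant for $n\gg0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the least element of the finite set such that $g(n)\leq\gamma$ for $n\gg0$. If $n$ is sufficiently large and $g(n)<\gamma$, then \eqref{e:rec} gives $g(n+e_a)<\gamma$ for every $a$, because $\xi>0$. Hence $g<\gamma$ on all of $n+\N^s$, contrary to the choice of $\gamma$.
\end{proof}

\section{Late Syzygies}
\label{s:ex}

In this section we build modules from linear equations over the quadratic dual of a Koszul algebra. The encoding of equations in Hilbert series of algebras goes back to Anick \cite{An}. Resolutions whose behaviour changes at a step prescribed by a parameter were found by Roos \cite{Ro1}, who also showed that tensor products of algebras with $\m^2=0$ have badly behaved modules \cite{Ro2}.

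Let $A$ be a commutative Koszul algebra and $U$ its quadratic dual, and let $\{u_l\}$ and $\{u_l^*\}$ be dual bases of $U_1$ and $A_1$. By Priddy \cite{Pr}, the minimal resolution of $k$ over $A$ has terms $A\otimes_kU_i^*$ and differential $\sum u_l^*\otimes\partial_l$, where $\partial_l$ is the transpose of left multiplication by $u_l$. For this section only, take $S=k[T_1,T_2]$ and $R=A\otimes_kS$, both standard graded, and let $I=(T_1,T_2)R$. The algebra $R$ is Koszul.

Let $\Phi=\sum u_l\Phi_l$ be a non-empty matrix with $b$ columns whose $r$th row has entries in $U_1\otimes_kS_{\epsilon_r}$, where $\epsilon_r\in\{0,1\}$. We read $\Phi$ as a system of linear equations in $b$ unknowns from $U_i\otimes_kS_n^*$, on which $U$ acts by left multiplication and $S$ by contraction. Let $\Sigma_{i,n}$ be the space of solutions.

Put $N^0=\bigoplus_rS(-\epsilon_r)$ and $N^1=S^b$. Make $N=N^0\oplus N^1$ into an $R$-module by letting $u_l^*$ map $N^0$ to $N^1$ by the transpose of $\Phi_l$ and annihilate $N^1$. An element of $N^e$ of $S$-degree $n$ is given total degree $n+e$. Let $N_{\geq n}$ denote the part of $S$-degree at least $n$, and set $M=N_{\geq1}$. Then $I^nM=N_{\geq n+1}$. This module is finitely generated over $S$, so its classical regularity can be computed over $S$, and it equals $n+2$.

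\begin{proposition}
\label{p:rows}
For $n\geq0$, the space $\Tor^R_i(I^nM,k)$ is concentrated in degrees $i+n+1$ and $i+n+2$, and
\[
\dim\Tor^R_i(I^nM,k)_{i+n+2}=\dim\Sigma_{i,n+1}+\dim\Sigma_{i-1,n}.
\]
\end{proposition}

\begin{proof}
The tensor product of $N$ with Priddy's resolution is the direct sum, over $i\geq-1$, of the two-term complexes
\[
\phi_i\colon U_{i+1}^*\otimes_kN^0\longrightarrow U_i^*\otimes_kN^1 .
\]
The terms lie in homological degrees $i+1$ and $i$, and in both the total degree exceeds the $S$-degree by $i+1$. The transpose of $\phi_i$ is given by $\Phi$, so the cokernel of $\phi_i$ in $S$-degree $n$ is dual to $\Sigma_{i,n}$. To compute $\Tor^R(I^nM,k)$ we truncate these complexes in $S$-degrees at least $n+1$ and tensor with the Koszul complex on $T_1,T_2$.

Let $E$ be a free $S$-module generated in degrees at most $1$. Then $\Tor^S_p(E_{\geq n+1},k)$ is concentrated in degree $n+1+p$. It is naturally isomorphic to $E_{n+1}$ for $p=0$ and to $E_n$ for $p=1$, and it vanishes for $p>1$. The kernel and cokernel of the map induced by $\phi_i$ on these groups both contribute in total degree $i+n+2+p$, the kernel in homological degree $i+1+p$ and the cokernel in homological degree $i+p$. This gives both assertions.
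\end{proof}

Let $B=k\langle x,y\rangle/(xy+yx)$.

\begin{lemma}
\label{l:pencil}
The equation $(xT_1+yT_2)f=0$ has a non-zero solution in $B_i\otimes_kS_n^*$ if and only if $i\geq n$.
\end{lemma}

\begin{proof}
Write $f=\sum_{l=0}^nf_l\otimes(T_1^lT_2^{n-l})^*$. The equation says that $xf_{l+1}+yf_l=0$ for $0\leq l<n$. If $f\neq0$, then $f_0$ is non-zero and divisible by $x^n$, so $i\geq n$. Conversely, if $i\geq n$ we can take $f_l=\pm x^{i-l}y^l$ with suitable signs.
\end{proof}

\begin{example}
\label{ex:late}
Let $A=k[X,Y]/(X^2,Y^2)$, so that $U=B$, and take the single equation of Lemma~\ref{l:pencil}. Proposition~\ref{p:rows} shows that $t^R_i(I^nM)-i=n+2$ exactly when $i\geq n+1$. Thus $\reg_R(I^nM)=n+2$ for all $n$, although for each fixed $i$ we have $t^R_i(I^nM)-i\leq n+1$ as soon as $n\geq i$.
\end{example}

To obtain Theorem~\ref{t:late} we add equations that force the degree $i$ in Lemma~\ref{l:pencil} to equal $\alpha$. Let $A$ be the tensor product of three copies of $k[X,Y]/(X,Y)^2$. Then $U$ is the tensor product of the free algebras $k\langle x,x'\rangle$, $k\langle y,y'\rangle$ and $k\langle z,z'\rangle$, with generators from different factors anticommuting. It has a basis of monomials, each a product of three words. Fix $q\in k^\times$ of infinite order and consider the following equations in ten unknowns $f,g,v_1,\ldots,v_8$:
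\begin{align}
xf&=z'v_1, & xg&=z'v_2, \label{e:s1}\\
xf&=x'v_3+(z-x)v_4, & xg&=x'v_3+(z-qx)v_5, \label{e:s2}\\
yg&=y'v_6+(z-y)v_7, & q^{\alpha+2}yf&=y'v_6+(z-qy)v_8. \label{e:s3}
\end{align}
Let $\mu$ range over the monomials in which none of the three words begins with $x$, $y$ or $z$.

\begin{lemma}
\label{l:system}
A solution of \eqref{e:s1}--\eqref{e:s3} in $U$ is determined by $f$, and it has $f\in\bigoplus_\mu B_\alpha\mu$. Every $f\in B_\alpha x'y'z'$ occurs in a solution in $U_{\alpha+3}$.
\end{lemma}

\begin{proof}
The monomials $\mu$ form a basis of $U$ as a left module over the skew polynomial ring generated by $x,y,z$. Put $U'=\bigoplus_\mu B\mu$. Let $\theta_x$ and $\theta_y$ be the linear automorphisms of $U'$ that multiply $x^ay^b\mu$ by $q^a$ and by $q^b$ respectively. Equations \eqref{e:s1} can be solved for $v_1,v_2$ precisely when $f$ and $g$ lie in $z'U$, which is contained in $U'$.

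For $\lambda\in k^\times$, division with remainder with respect to $z$ gives $U=U'\oplus(z-\lambda x)U$. Let $\pi_\lambda$ be the resulting projection onto $U'$. Modulo the right ideal $(z-\lambda x)U$ we have $z^c\equiv\lambda xz^{c-1}=(-1)^{c-1}\lambda z^{c-1}x$, and so, by induction,
\[
\pi_\lambda(z^cy^b\mu)=(-1)^{\binom c2}\lambda^cx^cy^b\mu .
\]
Now $x'U$ is spanned by those $z^cy^b\mu$ for which the first word of $\mu$ is non-empty. Hence $\pi_1$ is injective on $x'U$, and $\pi_q=\theta_x\pi_1$ there. Equations \eqref{e:s2} give $xf=\pi_1(x'v_3)$ and $xg=\pi_q(x'v_3)=\theta_x(xf)$, so $g=q\theta_x(f)$. The same argument with $x$ and $y$ exchanged, applied to \eqref{e:s3}, gives $q^{\alpha+2}f=q\theta_y(g)$. Therefore $\theta_y\theta_x(f)=q^\alpha f$. Since $q$ has infinite order, this means that $f\in\bigoplus_\mu B_\alpha\mu$. We have also seen that $f$ determines $g$, $x'v_3$ and $y'v_6$. It then determines all the $v_j$, because left multiplication by each of their coefficients is injective.

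Conversely, let $\mu=x'y'z'$ and $f\in B_\alpha\mu$, and put $g=q\theta_x(f)$. Both lie in $z'U$. By the formula for $\pi_1$ there is a $v_3\in U_{\alpha+3}$ with $\pi_1(x'v_3)=xf$, and then $\pi_q(x'v_3)=xg$. Thus \eqref{e:s2} can be solved, and \eqref{e:s3} is solved in the same way.
\end{proof}

Let $M_\alpha$ be the module attached to the system consisting of \eqref{e:s1}--\eqref{e:s3} and $(xT_1+yT_2)f=0$. Its underlying graded $S$-module does not depend on $\alpha$. The first six equations do not involve $T_1$ or $T_2$, so their solutions in $U\otimes_kS_n^*$ are obtained by tensoring those of Lemma~\ref{l:system} with $S_n^*$. The last equation respects the decomposition according to $\mu$. By Lemma~\ref{l:pencil}, $\Sigma_{i,n}$ is non-zero for some $i$ if and only if $n\leq\alpha$. Together with Proposition~\ref{p:rows}, this proves Theorem~\ref{t:late}.

\section{Uniform Bounds for Multigraded Complexes}
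\label{s:bounds}

We return to the notation of Section~\ref{s:prelim}; unadorned tensor products are over $S$. Throughout this section we assume that $\reg^\xi_R\cM_n<\infty$ for $n\gg0$. Replacing $\cM$ by a submodule $\bigoplus_{n\geq n'}\cM_n$ does not change the localization of $\cM/\m\cM$ at any transversal, so it does not change $\Delta$. We may therefore assume that $\rho(L_n)<\infty$ for all $n$ and that $L_n=0$ unless $n\in\N^s$. Having done so, we fix $\nu$ as in Lemma~\ref{l:basic}.

For a bounded complex $E$ of graded $S$-modules, set
\[
f_E(n)=\rho\bigl((E\otimes^{\mathbf L}L)_n\bigr).
\]
Our aim is to compute $f_S$. The letter $c$ stands for a real constant, independent of $n$, which may be enlarged as we proceed.

Call $W\subseteq V$ \emph{full} if no $W_a$ is empty. In that case let $d(W)\in\Z^s$ be the vector whose $a$th coordinate is the largest weight in $W_a$.

\begin{lemma}
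\label{l:linear}
If $W$ is not full, then $f_{k[W]}(n)=-\infty$ whenever $n_a\geq\nu$ for all $a$. If $W$ is full, then $f_{k[W]}(n)\leq d(W)\cdot n+c$ for all $n\in\Z^s$.
\end{lemma}

\begin{proof}
We have $f_{k[W]}(n)=\rho(X_n)$, where $X=K(V\setminus W)\otimes L$. This is never $+\infty$, and it is $-\infty$ outside $\N^s$. By Lemma~\ref{l:basic}(1), the complex
\[
K(W_a)\otimes X\cong K(V\setminus(W\cup V_a))\otimes K(V_a)\otimes L
\]
is exact in degree $n$ when $n_a\geq\nu$, since the first factor on the right does not affect the $a$th coordinate. If $W_a$ is empty, this is the first assertion. If $W$ is full, Lemma~\ref{l:rec} shows that $g(n)=\rho(X_n)-d(W)\cdot n$ satisfies \eqref{e:rec} whenever $n_a\geq\nu$. By induction on $n_1+\cdots+n_s$, the function $g$ is bounded above by its maximum on the finite set where $0\leq n_a<\nu$ for all $a$.
\end{proof}

For $W=V$ this bound is too weak, since $d(V)$ need not belong to $\Delta$. Call $W$ \emph{admissible} if no transversal in the variables of $W$ is nilpotent on $\cM/\m\cM$. If $W$ is admissible and full, then $d(W)\in\Delta$.

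\begin{lemma}
\label{l:split}
There are finitely many admissible sets $W^{(j)}$ and vectors $n^{(j)}\in\Z^s$ such that
\[
f_E(n)\leq\max_jf_{E\otimes k[W^{(j)}]}(n-n^{(j)})+c
\]
for all $n$ and all bounded complexes $E$ of flat graded $S$-modules.
\end{lemma}

\begin{proof}
For each transversal that is nilpotent on $\cM/\m\cM$, use Lemma~\ref{l:basic} to choose a power that is null-homotopic on $L$. Let $K$ be the Koszul complex over $S$ on these monomials. The cone of a null-homotopic map is the direct sum of its target and a shift of its source. Hence $L$ is a direct summand of $K\otimes L$, and $f_E\leq f_{E\otimes K}$.

The homology of $K$ is finitely generated, graded by $\Z^V$ and annihilated by the chosen monomials. It therefore has a finite filtration by shifts of modules $S/\mathfrak p$, where $\mathfrak p$ is generated by variables and contains those monomials. Each such module is $k[W]$ for an admissible $W$. Apply \eqref{e:tri} to the truncations of $K$ and to this filtration.
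\end{proof}

We now separate the slopes by localizing. For $d\in D$, let $V^d$ consist of the variables $T\in V_a$ with $w(T)=d_a$, for $1\leq a\leq s$, and write $C^d=C(V^d)$. Let $Q$ be the cone of the natural map $S\to\bigoplus_{d\in D}C^d$.

\begin{proposition}
\label{p:error}
For $n\gg0$ we have $f_{C^d}(n)\leq d\cdot n+c$ for each $d\in D$, and
\[
f_Q(n)\leq\max_{d\in D}\,d\cdot n-\min_an_a+c .
\]
\end{proposition}

\begin{proof}
Translating $n$ changes these bounds by a bounded amount. By Lemma~\ref{l:split}, it is thus enough to prove them for $C^d\otimes k[W]$ and $Q\otimes k[W]$, where $W$ is admissible.

The complex $C^d\otimes k[W]$ is zero unless $W\cap V^d$ is full. If $W\cap V^d$ is full, then $d\leq d(W)\in\Delta$, and so $d=d(W)$ by maximality.

Suppose first that $W$ is not full, or that $d(W)\notin D$. Then every $C^d\otimes k[W]$ vanishes and $Q\otimes k[W]$ is a shift of $k[W]$. The bounds follow from Lemma~\ref{l:linear}. Indeed, in the second case $d(W)$ lies strictly below some $d\in D$, whence $d(W)\cdot n\leq d\cdot n-\min_an_a$ for $n\in\N^s$.

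Now suppose that $d(W)=d\in D$. Then $Q\otimes k[W]$ is the cone of $k[W]\to C^d\otimes k[W]$. This map is the tensor product over $k$ of the inclusions of the rings $k[W_a]$ in their \v Cech complexes with respect to $W_a\cap V^d$. The cokernel of the $a$th inclusion has just one non-zero homology module, the top local cohomology module $G_a$. It has as basis the Laurent monomials in $W_a$ whose exponents are negative on $W_a\cap V^d$ and non-negative on the other variables. So $Q\otimes k[W]$ is quasi-isomorphic to a complex with a finite filtration whose quotients are quasi-isomorphic to shifts of the modules
\[
G_J=\bigotimes_{a\in J}G_a\otimes_k\bigotimes_{a\notin J}k[W_a],\qquad\emptyset\neq J\subseteq\{1,\ldots,s\},
\]
all the products being over $k$.

Fix $J$, and let $W'$ be obtained from $W$ by deleting $W_a\cap V^d$ for all $a\in J$. Listing the denominators in order of total degree exhibits $G_J$ as the union of an ascending chain of submodules whose successive quotients are shifts of $k[W']$. A denominator is a monomial in $V^d$, so it has degree $(d\cdot l,l)$ for some $l\in\N^s$. By the first inequality in \eqref{e:tri} and passage to the limit,
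\[
f_{G_J}(n)\leq\sup_{l\in\N^s}\{f_{k[W']}(n+l)-d\cdot l\}.
\]
Suppose that $n_a\geq\max\{\nu,0\}$ for all $a$. If $W'$ is not full, the right hand side is $-\infty$. Otherwise $d(W')\leq d$ and $d(W')\neq d$, so Lemma~\ref{l:linear} bounds each term by
\[
d(W')\cdot(n+l)-d\cdot l+c\leq d(W')\cdot n+c\leq d\cdot n-\min_an_a+c .
\]
This proves the bound for $Q\otimes k[W]$. The bound for $C^d\otimes k[W]$ follows from it, by Lemma~\ref{l:linear} and \eqref{e:tri}.
\end{proof}

\begin{proposition}
\label{p:local}
For each $d\in D$ there is a $c_d\in\Z+\xi\Z$ such that $f_{C^d}(n)=d\cdot n+c_d$ for $n\gg0$.
\end{proposition}

\begin{proof}
Put $g(n)=f_{C^d}(n)-d\cdot n$. By Proposition~\ref{p:error}, $g$ is bounded above for $n\gg0$.

Choose a transversal $b$ of slope $d$ that is not nilpotent on the finitely generated $S$-module $H_0(L)$. Some homogeneous element of $H_0(L)$, say of degree $(j,n')$, has non-zero image in $H_0(L)_b$. Multiplying it by monomials in the variables of $b$, we obtain such an element in degree $(j+d\cdot(n-n'),n)$ for every $n\geq n'$. The map $S\to S_b$ factors through $C^d$, by projection onto a summand of the term in degree $0$. These elements therefore have non-zero image in $H_0(C^d\otimes L)$, and $g(n)\geq j-d\cdot n'$ for $n\geq n'$.

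Since $\Z+\xi\Z$ is discrete, $g$ takes only finitely many values for $n\gg0$. For each $a$, every term of $C^d$ is a direct sum of localizations of $S$ in each of which some element of $V^d\cap V_a$ is invertible. Hence $K(V^d\cap V_a)\otimes C^d\otimes L$ has a finite filtration by contractible complexes, and it is exact. Lemmas~\ref{l:rec} and \ref{l:const} now show that $g$ is eventually constant.
\end{proof}

\begin{theorem}
\label{t:formula}
Let $\cM$ be a finitely generated graded $R[V]$-module such that $\reg^\xi_R\cM_n<\infty$ for $n\gg0$. Then there are $c_d\in\Z+\xi\Z$ such that
\[
\reg^\xi_R\cM_n=\max_{d\in D}\,\{d\cdot n+c_d\}\qquad\text{for }n\gg0 .
\]
\end{theorem}

\begin{proof}
If $D$ is empty, then $Q$ is a shift of $S$, and both sides are $-\infty$ by Proposition~\ref{p:error}. Otherwise, take the $c_d$ from Proposition~\ref{p:local} and let $h(n)$ be the right hand side. Applying \eqref{e:tri} to the triangle $S\to\bigoplus_dC^d\to Q$, we get
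\[
h(n)\leq\max\{f_S(n),f_Q(n)\},\qquad f_S(n)\leq\max\{h(n),f_Q(n)+\xi\}
\]
for $n\gg0$. Proposition~\ref{p:error} gives $f_Q(n)+\xi<h(n)$ for $n\gg0$, so $f_S(n)=h(n)$.
\end{proof}

If $R$ is Koszul and $\xi=1$, the hypothesis holds by \cite{AE}. The set $D$ depends only on the $S$-module $\cM/\m\cM$, so it is unchanged when $R$ is replaced by $P$, and it has at most one element when $s=1$. Taking $\cM=\bigoplus_n\mathbf I^nM$, we obtain Theorem~\ref{t:koszul}.

\begin{remark}
\label{r:one}
For one ideal in a Koszul algebra there is a shorter route. By \cite{TW}, if $d$ is the slope of $\reg_P(I^nM)$, then $\bigoplus_nI^nM$ is finitely generated over $R[V]$ for a set $V$ of variables of weight at most $d$, and $t^R_0(I^nM)-dn$ is bounded below. Thus $\reg_R(I^nM)-dn$ is bounded, by \cite{AE}, and Lemmas~\ref{l:rec} and \ref{l:const} apply directly to $L$. No such choice of $V$ is possible when $D$ has more than one element. For example, $I_1=(x,y^2)$ and $I_2=(x^2,y)$ in $M=R=k[x,y]$ give $D=\{(1,2),(2,1)\}$.
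\end{remark}

\section{Finiteness of the Regularity}
\label{s:finite}

We now drop the finiteness assumption of Section~\ref{s:bounds}. The proof of the next result is a graded form of the truncated resolution argument which shows that powers of an ample line bundle generate the category of perfect complexes; compare \cite{Or}.

\begin{proposition}
\label{p:finite}
Let $\nu$ be as in Lemma~\ref{l:basic} and let $\mathcal N=\{n\in\Z^s\mid\reg^\xi_R\cM_n<\infty\}$. Suppose that every element of $\Z^s$ lies below some element of $\mathcal N$. Then $\mathcal N$ contains every $n$ such that $n_a\geq\nu$ for all $a$.
\end{proposition}

\begin{proof}
Fix such an $n$ and put $r=|V|$. We construct a complex $E=(E_r\to\cdots\to E_0)$ of finitely generated free graded $S$-modules. Let $E_0=Z_0$ be free on one generator $\varepsilon$ of degree $(0,n)$. Given a graded submodule $Z_p\subseteq E_p$, choose $n^{(p)}\in\mathcal N$ above the $\Z^s$-degrees of a finite set of generators of $Z_p$. Let $E_{p+1}=S\otimes_k(Z_p)_{n^{(p)}}$ map to $Z_p$ by multiplication, and let $Z_{p+1}$ be the kernel.

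The image of $E_{p+1}$ agrees with $Z_p$ in all degrees above $n^{(p)}$. So, after any transversal is inverted, $E$ has homology only in homological degree $r$. The complex $C(V)$ lies in homological degrees from $s-r$ to $0$, and its terms are sums of localizations of $S$ in each of which a transversal is invertible. Hence $H_0(E\otimes C(V))=0$, and the cycle $\varepsilon\otimes1$ is the boundary of an element $\eta$ of degree $(0,n)$.

Let $Y$ be the part of $\operatorname{Hom}_S(E,L)$ of $\Z^s$-degree $0$. Evaluation at $\varepsilon$ gives a short exact sequence of complexes of graded vector spaces
\[
0\longrightarrow X\longrightarrow Y\longrightarrow L_n\longrightarrow0 .
\]
The complex $X$ has a finite filtration by shifts of the complexes $L_{n^{(p)}}$, so $\rho(X)<\infty$.

If $\psi$ is a cycle of $Y$, then $\psi(\varepsilon)\otimes1$ is, up to sign, the boundary of $(\psi\otimes1)(\eta)$ in $(L\otimes C(V))_n$. By Lemma~\ref{l:basic}(2), $\psi(\varepsilon)$ is a boundary in $L_n$. Thus $Y\to L_n$ is zero on homology, and $H_i(L_n)$ embeds in $H_{i-1}(X)$ for every $i$. We conclude that $\rho(L_n)\leq\rho(X)-\xi<\infty$.
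\end{proof}

\begin{theorem}
\label{t:dichotomy}
Let $\cM$ be any finitely generated graded $R[V]$-module. Either $\reg^\xi_R\cM_n=\infty$ for all $n\gg0$, or the formula of Theorem~\ref{t:formula} holds.
\end{theorem}

\begin{proof}
If the first alternative fails, then the hypothesis of Proposition~\ref{p:finite} is satisfied, and so Theorem~\ref{t:formula} applies.
\end{proof}

Both alternatives occur for $\xi=1$. If $R=k[x,y]/(x^3)$ and $I=(y)$, then $\reg_R(I^nM)$ is $n$ for $M=R$ and is infinite for $M=R/(x)$.

It remains to see that the first alternative cannot occur when $\xi$ is large. This comes from a known change of rings estimate; see \cite{ACI}, and \cite[\S5]{CS} for the case of the residue field.

\begin{lemma}
\label{l:large}
If $t^P_j(R)\leq\xi(j+1)$ for all $j\geq1$, then $\reg^\xi_RN\leq\reg^\xi_PN<\infty$ for every finitely generated graded $R$-module $N$.
\end{lemma}

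\begin{proof}
Consider the spectral sequence $\Tor^R_p(\Tor^P_j(R,k),N)\Rightarrow\Tor^P_{p+j}(k,N)$. Each $\Tor^P_j(R,k)$ is annihilated by $\m$, so the differentials leaving the row $j=0$ give
\[
t^R_i(N)\leq\max\Bigl\{t^P_i(N),\ \max_{0\leq p\leq i-2}\{t^R_p(N)+t^P_{i-p-1}(R)\}\Bigr\}.
\]
Since $t^P_{i-p-1}(R)\leq\xi(i-p)$, induction on $i$ shows that $t^R_i(N)-\xi i\leq\reg^\xi_PN$. The latter is less than $\infty$ because $N$ has a finite free resolution over $P$.
\end{proof}

Theorem~\ref{t:general} is obtained by applying Theorem~\ref{t:dichotomy} to $\bigoplus_n\mathbf I^nM$ and Lemma~\ref{l:large} to its components.

\end{document}
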